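\documentclass[reqno,centertags,12pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}

\newcommand{\bbR}{{\mathbb{R}}}
\newcommand{\bbZ}{{\mathbb{Z}}}
\newcommand{\bbT}{{\mathbb{T}}}
\newcommand{\eps}{\varepsilon}
\newcommand{\av}[1]{\langle #1\rangle}

\allowdisplaybreaks
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\begin{document}
\title[Quenching and Propagation via Weighted Averages]
{Quenching and Propagation of Combustion via Weighted Averages}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of Zlato\v s's theorem on combustion without
ignition temperature cutoff in a periodic flow on
$\mathbb{R}\times\mathbb{T}^m$. It says that large flames spread
linearly in time, and that for a reaction of order $T^p$ near $T=0$,
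small flames quench if $p>3$ and spread if $p<3$. Both spreading
statements follow from one differential inequality for a weighted
average of the temperature, and quenching follows from one energy
estimate. No heat kernel bounds or traveling fronts are used. The
proof works on $\mathbb{R}^n\times\mathbb{T}^m$ and includes the
critical power $1+\tfrac 2n$. We also derive the companion theorem on
strong shear flows, without Brownian motion.
\end{abstract}

\maketitle

\section{Introduction} \label{S1}

This paper concerns the long time behavior of solutions of
\begin{equation} \label{1.1}
T_t+u\cdot\nabla T=\Delta T+Mf(T),\qquad T(0,\cdot)=T_0,
\end{equation}
on $\Omega\equiv\bbR^n\times\bbT^m$, where $n\ge1$, $m\ge0$, and
$\bbT\equiv\bbR/h\bbZ$. Points of $\Omega$ are written $z=(x,y)$. The
unknown is the temperature of a burning fluid which moves with a given
velocity $u(z)$. Throughout, $M>0$, the datum satisfies
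$0\le T_0\le1$, and $f:[0,1]\to[0,\infty)$ is Lipschitz with
$f(0)=f(1)=0$. The solution {\it quenches} if
$\|T(t,\cdot)\|_\infty\to0$ as $t\to\infty$. The opposite behavior is
spreading at a linear rate:
\begin{equation} \label{1.2}
\lim_{t\to\infty}\inf_{|x|\le\gamma_1t}T(t,x,y)=1,
\qquad
\lim_{t\to\infty}\sup_{|x|\ge\gamma_2t}T(t,x,y)=0,
\end{equation}
uniformly in $y$.

The question of which one occurs goes back to Kanel' \cite{Kanel}, who
treated reactions that vanish near $T=0$. For $f>0$ on $(0,1)$ and
$u\equiv0$, Aronson-Weinberger \cite{AW} showed that the fate of small
flames is decided by the exponent $p^*\equiv1+\tfrac2n$ of Fujita
\cite{Fuj}. Zlato\v s \cite{Z} carried this over to periodic flows.
Our aim is a simpler proof of his result, in the following form.

\begin{theorem} \label{T.1.1}
Assume that $u\in C^1$ is periodic and has zero divergence and zero
mean, and that $f>0$ on $(0,1)$. Then there are
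$0<\gamma_1<\gamma_2<\infty$, determined by $u$ and $Mf$, for which
the following hold with any $c,\eta,\theta>0$.
\begin{enumerate}
\item[{\rm(i)}] For some $L_1(\eta)<\infty$, every compactly supported
$T_0$ which is at least $\eta$ on $\{|x|\le L_1\}$ leads to
\eqref{1.2}.
\item[{\rm(ii)}] Suppose $f(s)\le cs^p$ on $[0,\theta]$ with $p>p^*$.
Then for some $\eps>0$, independent of $u$, all solutions with
$\|T_0\|_1\le\eps$ quench.
\item[{\rm(iii)}] Suppose $f(s)\ge cs^p$ on $[0,\theta]$ with
$p\le p^*$. Then no solution with $T_0\not\equiv0$ quenches, and
\eqref{1.2} holds if $T_0$ also has compact support.
\end{enumerate}
\end{theorem}

{\it Remarks.} 1. Theorem 1.1 of \cite{Z} is the case of $n=1$ (so
$p^*=3$), smooth $u$, and $p\ne p^*$. Parts (ii) and (iii) for all $n$
and $p\neq p^*$ are also in \cite{Z}. The case $p=p^*$ is not treated
there.
\smallskip

2. We do not address the extensions in \cite{Z} to compressible and
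non-periodic flows.
\smallskip

The proof in \cite{Z} draws on two substantial results. Part (i) is
deduced from the propagation theorem of Xin \cite{Xin}, which is based
on traveling fronts in periodic media. Parts (ii) and (iii) use the
two-sided Gaussian heat kernel bounds of Norris \cite{No}. These are
transferred to \eqref{1.1} by a lemma of Meier \cite{Me}, whose
subsolution is then applied repeatedly to reach \eqref{1.2}. Later
results of the type (i), by Weinberger \cite{Wein} and Ducasse-Rossi
\cite{DR}, apply to our flows when they are combined with the
pulsating fronts of Berestycki-Hamel \cite{BH}. A recent account is in
\cite[Section 2.1]{GHR}.

We use none of these. Instead we follow one number, the average $W(t)$
of $T$ against a weight of width $R$ whose center moves with velocity
$v$. As long as $W\le\tfrac18$, it satisfies
\begin{equation} \label{1.3}
\frac{W'}{W}\ge b\min\Big\{k(W),\frac1R\Big\}
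-C_0\Big(\frac1{R^2}+\frac{|v|}R\Big),
\end{equation}
where $k(W)$ is the least value of $f(s)/s$ on $[\tfrac W4,\tfrac12]$.
The gain has a simple meaning. Heat held at temperatures in this
interval grows at a rate at least $k(W)$. Heat held in a hotter region
grows at a rate of order at least $1/R$, because the boundary of that
region burns. Hence $W$ increases once $k(W)\gg R^{-2}$. A large datum
gives $W\gtrsim\eta$, which yields (i). Any datum gives
$W\gtrsim R^{-n}$, which yields (iii) when $n(p-1)<2$. Since the cost
of moving the weight is also of order $1/R$, the same inequality gives
a positive spreading speed.

Theorem \ref{T.1.1} has a companion in \cite{Z}, which extends work of
Constantin-Kiselev-Ryzhik \cite{CKR} and Kiselev-Zlato\v s \cite{KZ}.
It deals with the equation
\begin{equation} \label{1.4}
T_t+Au(y)T_x=\Delta T+Mf(T)
\end{equation}
on $\bbR\times\bbT^m$, $m\ge1$, with a scalar profile $u$. Our
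quenching criterion does not depend on the flow, so we can include
this result as well.

\begin{definition} \label{D.1.2}
A {\it plateau} of $u$ is a connected component of one of its level
sets. As in \cite{CKR}, $u$ is called {\it quenching} if each
compactly supported datum gives a solution of \eqref{1.4} that
quenches for all sufficiently large $|A|$.
\end{definition}

\begin{theorem} \label{T.1.3}
Assume $u\in C^1(\bbT^m)$, $f\not\equiv0$, and $c,\theta>0$.
\begin{enumerate}
\item[{\rm(i)}] There is $L_0$, determined by $Mf$ and $m$, such that
$u$ is not quenching if it is constant on a ball of radius $L_0$.
\item[{\rm(ii)}] Suppose $f(s)\le cs^p$ on $[0,\theta]$ with $p>3$.
There is $\delta>0$, independent of $u$, such that $u$ is quenching if
each plateau has measure less than $\delta$ (in particular, if each
lies in a small enough ball).
\item[{\rm(iii)}] Suppose $f(s)\ge cs^p$ on $[0,\theta]$ with $p\le3$.
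Then no profile is quenching.
\end{enumerate}
\end{theorem}

The separate ingredients of our proofs are known. Following a weighted
average is the method of Kaplan \cite{Ka}, and widening the weight to
detect the Fujita exponent is classical; see \cite{BL,QS}. We adapt
the weight to the flow with the usual corrector of periodic
homogenization \cite{BLP}. The observation that a transition layer
must burn at a definite rate underlies the bounds of
Constantin-Kiselev-Oberman-Ryzhik \cite{CKOR}. We quantify it by an
elementary case of the isoperimetric inequality for product measures
\cite{BoH}. At $p=p^*$ we use logarithmic growth of mass, as in
Weissler \cite{Weis}; see \cite{MP} for a recent version based on heat
kernel bounds. Smallness in $L^{n(p-1)/2}$ as a criterion for global
existence is also from \cite{Weis}, and the energy approach to it is
standard \cite{QS}. Resolvent bounds were applied to shear flows by
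Wei \cite{Wei} and Coti Zelati-Gallay \cite{CZG}, and our proof of
such a bound follows the compactness argument of
Berestycki-Hamel-Nadirashvili \cite{BHN}. What we add is \eqref{1.3},
which makes Kaplan's method work for a non-convex reaction vanishing
at $T=1$, and makes it yield linear spreading.

Section \ref{S2} establishes \eqref{1.3}, a criterion for spreading,
and a criterion for quenching. Section \ref{S3} deduces Theorem
\ref{T.1.1} and then Theorem \ref{T.1.3}.

From now on we absorb $M$ into $f$, let $\Lambda$ be the Lipschitz
constant of $f$, put $d\equiv n+m$, and normalize the measure of
$\bbT^m$ to be $1$. All constants may depend on $\Omega$. Besides the
comparison and strong maximum principles, we use the following
textbook facts \cite{Lie,QS}. The solution takes values in $[0,1]$ and
attains its datum in $L^1_{\rm loc}$. By interior estimates, for each
$\tau>0$ the derivatives $T_t,\nabla T,\nabla^2T$ are bounded and
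H\"older continuous on $[\tau,\infty)\times\Omega$, uniformly in
$T_0$. Integration of the equation gives, for $T_0\in L^1$,
\begin{equation} \label{1.5}
\|T(t)\|_1=\|T_0\|_1+\int_0^t\!\!\int_\Omega f(T)
\le e^{\Lambda t}\|T_0\|_1.
\end{equation}
Finally, we need the Gagliardo-Nirenberg inequality \cite{Ni}
\begin{equation} \label{1.6}
\int|w|^{2+4/j}\le C\|w\|_2^{4/j}\|\nabla w\|_2^2
\qquad\text{for $w\in H^1(\bbR^j)$, $j\ge1$.}
\end{equation}
After multiplication by a cutoff in $y$, it also applies on $\Omega$
(with $j=d$) and on $\bbT^m$ (with $j=m$), with $\|w\|_{H^1}$ in place
of $\|\nabla w\|_2$.

\section{Lemmas on spreading and quenching} \label{S2}

In the first three lemmas $u$ and $f$ are as in Theorem \ref{T.1.1},
and constants depend only on them.

We begin with the weight. Let $\sigma(s)\equiv(1+e^{-s})^{-1}$, so
that $\sigma'=\sigma(1-\sigma)$, and consider the probability density
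$\rho(\xi)\equiv\prod_{i=1}^n\sigma'(\xi_i)\le1$ on $\bbR^n$. Since
$\sigma''=(1-2\sigma)\sigma'$ and $\sigma'''=(1-6\sigma')\sigma'$,
\begin{equation} \label{2.1}
|\partial_i\rho|\le\rho,\qquad|\partial_i\partial_j\rho|\le\rho.
\end{equation}
Let $\mathcal L\equiv\Delta+u\cdot\nabla$ be the adjoint of
$\Delta-u\cdot\nabla$. For $i\le n$ the equation
$\mathcal L\psi_i=-u_i$ has a periodic $C^2$ solution. This follows
from the Lax-Milgram lemma on periodic functions of mean zero and from
elliptic regularity, because $u\cdot\nabla$ is skew-symmetric and
$u_i$ has mean zero. Then $X_i\equiv x_i+\psi_i$ has bounded gradient
and $\mathcal LX_i=0$. For $a\in\bbR^n$ define
\[
\zeta^0(z)\equiv R^{-n}\rho\Big(\frac{x-a}R\Big),\qquad
\zeta(z)\equiv R^{-n}\rho\Big(\frac{X(z)-a}R\Big).
\]
As $X-x$ and $\nabla\log\rho$ are bounded, there is $R_0\ge1$ such
that
\begin{equation} \label{2.2}
\tfrac12\zeta^0\le\zeta\le2\zeta^0\qquad\text{for $R\ge R_0$.}
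\end{equation}
We only consider such $R$, and write
\[
\av g\equiv\int_\Omega g\zeta\,dz,\qquad
W=W_{R,a}(t)\equiv\av{T(t,\cdot)}.
\]
Note that $\tfrac12\le\av1\le2$.

\begin{lemma} \label{L.2.1}
There is $C_0\ge1$ such that if $a=a(t)$ moves with constant velocity
$v$, then for $t>0$
\[
\frac{dW}{dt}\ge\av{f(T)}-C_0\Big(\frac1{R^2}+\frac{|v|}R\Big)W.
\]
In particular,
\begin{equation} \label{2.3}
W_{R,0}(t)\ge e^{-C_0}W_{R,0}(0)\qquad\text{for $0\le t\le R^2$.}
\end{equation}
\end{lemma}

\begin{proof}
The weight decays exponentially, so we can integrate by parts to get
$W'=\av{f(T)}+\int T(\zeta_t+\mathcal L\zeta)$. Because
$\mathcal LX_i=0$,
\[
\mathcal L\zeta=R^{-n-2}\sum_{i,j}
(\partial_i\partial_j\rho)\Big(\frac{X-a}R\Big)\,
\nabla X_i\cdot\nabla X_j.
\]
Now \eqref{2.1} gives $|\mathcal L\zeta|\le C_0R^{-2}\zeta$ and
$|\zeta_t|\le C_0|v|R^{-1}\zeta$.
\end{proof}

The next lemma is the heart of the proof. For $0<w\le2$ let
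\[
k(w)\equiv\min\big\{f(s)/s:\ \tfrac w4\le s\le\tfrac12\big\}.
\]
This function is positive and non-decreasing.

\begin{lemma} \label{L.2.2}
There is $b\in(0,1]$ such that if $t\ge1$ and $0<W\le\tfrac18$, then
\[
\av{f(T)}\ge b\min\{k(W),R^{-1}\}\,W.
\]
\end{lemma}

\begin{proof}
For a Lipschitz function $g$ on $\bbR$, bounding $|g(s)-g(s')|$ by the
integral of $|g'|$ between $s$ and $s'$ gives
\[
\iint|g(s)-g(s')|\,\sigma'(s)\sigma'(s')\,ds\,ds'
\le2\int|g'|\,\sigma(1-\sigma)=2\int|g'|\,\sigma'.
\]
On $\bbT$ we simply have $|g(s)-g(s')|\le C\int_\bbT|g'|$. The measure
$\zeta^0dz$ is a product of probability measures on lines and circles.
Passing from $z$ to $z'$ one coordinate at a time, and then using
\eqref{2.2}, we find for Lipschitz $g$ on $\Omega$ that
\begin{equation} \label{2.4}
\iint|g(z)-g(z')|\,\zeta(z)\zeta(z')\,dz\,dz'\le CR\,\av{|\nabla g|}.
\end{equation}

Take $g(z)\equiv\int_0^{T(t,z)}f(s)\,ds$. Since $\nabla T$ is bounded
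for $t\ge1$, we have $|\nabla g|\le Cf(T)$. In \eqref{2.4} we keep
only the pairs with $T(t,z)\le\tfrac13$ and $T(t,z')\ge\tfrac12$. For
these $|g(z)-g(z')|\ge\int_{1/3}^{1/2}f>0$. Moreover,
$\av{\chi_{\{T\le1/3\}}}\ge\av1-3W\ge\tfrac18$. Therefore
\[
\av{\chi_{\{T\ge1/2\}}}\le CR\,\av{f(T)}.
\]
Averaging the pointwise inequality
\[
T\le\frac W4+\frac{f(T)}{k(W)}+\chi_{\{T\ge1/2\}}
\]
now gives $W\le\tfrac12W+(k(W)^{-1}+CR)\av{f(T)}$, and the claim
follows.
\end{proof}

The two lemmas prove \eqref{1.3} for $t\ge1$ and $0<W\le\tfrac18$.
Put
\[
B\equiv3C_0/b,\qquad\gamma\equiv1/B,\qquad
R_1\equiv\max\{R_0,\,B,\,1/k(\tfrac18)\}.
\]

\begin{lemma} \label{L.2.3}
Suppose that $T_0\not\equiv0$ and that
\begin{equation} \label{2.5}
R^2\,k\big(W_{R,0}(t_0)\big)\ge B
\qquad\text{for some $t_0\ge1$ and $R\ge R_1$.}
\end{equation}
Then $T(t,x,y)\to1$ uniformly as $\gamma t-|x|\to\infty$.
\end{lemma}

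\begin{proof}
First keep the weight at $a=0$. While $W(t_0)\le W\le\tfrac18$, the
minimum in \eqref{1.3} is at least $BR^{-2}$, so $W'\ge2C_0R^{-2}W$.
Hence $W_{R,0}(t_1)\ge\tfrac18$ for some $t_1\ge t_0$.

Next let $a(t)\equiv(t-t_1)v$ with $|v|\le\gamma$. Whenever
$W=\tfrac18$, the minimum in \eqref{1.3} equals $1/R$, and so
\[
\frac{W'}W\ge\frac bR-\frac{2C_0}{BR}=\frac b{3R}>0.
\]
Thus $W$ cannot fall below $\tfrac18$. As $v$ was arbitrary,
\begin{equation} \label{2.6}
W_{R,a}(t)\ge\tfrac18\qquad\text{whenever $|a|\le\gamma(t-t_1)$.}
\end{equation}

Finally, let $\ell$ be the lower limit of $T(t,x,y)$ as
$\gamma t-|x|\to\infty$, and let it be attained along $(t_j,z_j)$. By
the interior estimates, a subsequence of $T(t_j+t,z_j+z)$ converges
locally uniformly on $\bbR\times\Omega$ to a solution $S$ of the
equation with a translate of $u$. We have $S\ge\ell=S(0,0)$ and
$f(S)\ge0$, so the strong maximum principle gives $S\equiv\ell$ for
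$t\le0$. Hence $f(\ell)=0$. By \eqref{2.6} with $a=x_j$, \eqref{2.2},
and dominated convergence, $2\ell\ge\tfrac18$. So $\ell=1$.
\end{proof}

The quenching criterion needs neither the positivity of $f$ nor the
zero mean of $u$.

\begin{lemma} \label{L.2.4}
Let $f(s)\le cs^p$ on $[0,\theta]$ with $p>p^*$, and let
$r\equiv n(p-1)/2>1$. There is $\eps>0$, the same for all periodic
divergence-free $u\in C^1$, such that $T$ quenches if $T_0\in L^1$ and
$\int T_0^r\le\eps$.
\end{lemma}

\begin{proof}
Enlarging $c$, we have $f(s)\le cs^p$ on $[0,1]$. We may assume
$T_0\not\equiv0$, so that $T>0$ for $t>0$. Let $w\equiv T^{r/2}$,
$E(t)\equiv\int w^2$, and $q\equiv2+\tfrac4n$. Then $w^q=T^{r+p-1}$
and
\[
(\partial_t+u\cdot\nabla-\Delta)w^2
=-\tfrac{4(r-1)}r|\nabla w|^2+rT^{r-1}f(T).
\]
Integrate this in time and against a cutoff in $x$, and remove the
cutoff using $w^2\le T$ and \eqref{1.5}. We see that $E$ is locally
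absolutely continuous on $[0,\infty)$ and, for almost every $t$,
\begin{equation} \label{2.7}
E'\le-\tfrac{4(r-1)}r\|\nabla w\|_2^2+cr\int w^q.
\end{equation}

Write $w=\bar w+\tilde w$, where $\bar w$ is the mean of $w$ in $y$.
By \eqref{1.6} on $\bbR^n$, we have
$\int\bar w^q\le CE^{2/n}\|\nabla w\|_2^2$. Also $|\tilde w|\le1$, and
$\|\tilde w\|_{H^1}\le C\|\nabla w\|_2$ by the Poincar\'e inequality
in $y$. So \eqref{1.6} on $\Omega$ gives
$\int|\tilde w|^q\le\int|\tilde w|^{2+4/d}\le CE^{2/d}\|\nabla w\|_2^2$.
Altogether,
\[
\int w^q\le C\big(E^{2/n}+E^{2/d}\big)\|\nabla w\|_2^2.
\]
For small $\eps$, \eqref{2.7} therefore yields $E'\le-\int w^q$ while
$E\le2\eps$. If $E(0)\le\eps$, then this holds for all time, and
$\int_0^\infty\!\int T^{r+p-1}\le\eps$. Since $T$ is uniformly
continuous on $[1,\infty)\times\Omega$, it quenches.
\end{proof}

\section{Proofs of the main results} \label{S3}

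\begin{proof}[Proof of Theorem \ref{T.1.1}]
Let $\kappa\equiv1+\|u\|_\infty+\Lambda$. For each unit vector
$\nu\in\bbR^n$, the function $e^{\kappa t-\nu\cdot x}$ is a
supersolution of the equation with $\Lambda T$ in place of $f(T)$.
Hence $T\le C(T_0)e^{\kappa t-|x|}$ when $T_0$ has compact support,
and the second limit in \eqref{1.2} holds with
$\gamma_2\equiv2\kappa$. By Lemma \ref{L.2.3}, the first one holds
with $\gamma_1\equiv\gamma/2$ once we verify \eqref{2.5}.

(i) We may assume $\eta\le1$. If $T_0\ge\eta$ on $\{|x|\le R\}$, then
\eqref{2.2} and \eqref{2.3} give $W_{R,0}(1)\ge\alpha\eta$, where
$\alpha\equiv\tfrac12e^{-C_0}\int_{|\xi|\le1}\rho$. So \eqref{2.5}
holds with
\[
R=L_1(\eta)\equiv\max\big\{R_1,\sqrt{B/k(\alpha\eta)}\,\big\}.
\]

(ii) Apply Lemma \ref{L.2.4}, noting that $\int T_0^r\le\|T_0\|_1$.

(iii) By comparison it suffices to treat compactly supported
$T_0\not\equiv0$. Since $f$ is Lipschitz and positive on $(0,1)$, we
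have $p\ge1$ and $k(w)\ge c_1w^{p-1}$ for some $c_1>0$. For each $t$,
dominated convergence gives
\begin{equation} \label{3.1}
\lim_{R\to\infty}R^nW_{R,0}(t)=\rho(0)\|T(t)\|_1.
\end{equation}
By this at $t=0$ and by \eqref{2.3}, there is $c_2>0$ such that for
all large $R$,
\begin{equation} \label{3.2}
W_{R,0}(t)\ge c_2R^{-n}\qquad\text{for $0\le t\le R^2$.}
\end{equation}
If $p<p^*$, then
$R^2k(W_{R,0}(1))\ge c_1c_2^{p-1}R^{2-n(p-1)}\to\infty$, so
\eqref{2.5} holds. This completes the proof of Theorem 1.1 of
\cite{Z}.

Now let $p=p^*$, and suppose that \eqref{2.5} fails. Then for all
$t\ge1$ and $R\ge R_1$ we have $W_{R,0}(t)<\tfrac18$ and
$R^nW_{R,0}(t)\le(B/c_1)^{n/2}$. By \eqref{3.1}, $\|T(t)\|_1$ is
bounded. On the other hand, for large $t$ we can use Lemma \ref{L.2.2}
and \eqref{3.2} with $R=\sqrt t$ to get
\[
\int_\Omega f(T)\ge R^n\av{f(T)}
\ge bc_2\min\big\{c_1c_2^{2/n}R^{-2},R^{-1}\big\}\ge\frac{c_3}t
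\]
with $c_3>0$. By \eqref{1.5}, $\|T(t)\|_1$ is then unbounded, a
contradiction.
\end{proof}

The rest of the paper is about shear flows, so $n=1$ and
$u\in C^1(\bbT^m)$ is a scalar profile. To bring the solution within
reach of Lemma \ref{L.2.4} we need one linear estimate.

\begin{lemma} \label{L.3.1}
For each $\mu>0$ there is $\delta>0$ with the following property. If
each plateau of $u$ has measure less than $\delta$, then for some
$N<\infty$,
\[
\big\|\big(-\Delta_y+\xi^2+i(s+\beta u)\big)g\big\|_2\ge\mu\|g\|_2
\]
for all $g\in H^2(\bbT^m)$ and all real $s,\xi,\beta$ with
$|\beta|\ge N$.
\end{lemma}

\begin{proof}
Suppose the inequality fails for $g_j,s_j,\xi_j,\beta_j$, where
$\|g_j\|_2=1$ and $|\beta_j|\to\infty$. Pairing with $g_j$ and taking
real and imaginary parts gives
\[
\|\nabla g_j\|_2^2+\xi_j^2\le\mu,\qquad
\Big|s_j+\beta_j\int u|g_j|^2\Big|\le\mu.
\]
Along a subsequence, $g_j\to g$ in $L^2$ with $\|g\|_2=1$ and
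$\|\nabla g\|_2^2\le\mu$, and $-s_j/\beta_j\to u_0\equiv\int u|g|^2$.
Dividing by $\beta_j$ and passing to the limit in distributions, we
get $(u-u_0)g=0$. So $g$ vanishes a.e.\ outside the compact set
$Z\equiv\{u=u_0\}$.

In a compact metric space, every neighborhood of a connected component
contains one that is both open and closed. Each component of $Z$ has a
neighborhood of measure less than $\delta$. Hence $Z$ is a finite
disjoint union of compact sets $Z_l$ of measure less than $\delta$.
Multiplying $g$ by smooth cutoffs with disjoint supports, we see that
$g^l\equiv g\chi_{Z_l}\in H^1$ and
$\sum_l\|g^l\|_{H^1}^2=\|g\|_{H^1}^2$. H\"older's inequality and
\eqref{1.6} on $\bbT^m$ give
$\|g^l\|_2^2\le C\delta^{2/m}\|g^l\|_{H^1}^2$, with $C$ independent of
$u$. Summing, we obtain $1\le C\delta^{2/m}(1+\mu)$, which is false
for small $\delta$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T.1.3}]
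(i) As in \cite{CKR}, we place a radial subsolution inside the
plateau. Choose $s_0,\alpha>0$ so that $f\ge\alpha$ on
$[s_0-\alpha,s_0+\alpha]\subset(0,1)$. Let $\Psi$ be a smooth function
on $\bbR^d$ which equals $s_0|z|^{-d}$ for $|z|\ge1$ and takes values
in $[s_0,s_0+\alpha]$ for $|z|\le1$. Then
$\phi(z)\equiv\Psi(z/R)-\alpha$ is positive exactly on the ball
$|z|<L_0\equiv R(s_0/\alpha)^{1/d}$. For $|z|\ge R$ we have
$\Delta\phi\ge0$. For $|z|\le R$ we have
$\Delta\phi+f(\phi)\ge\alpha-CR^{-2}\ge0$, if $R$ is large. Suppose
$u\equiv u_0$ on the ball with center $y_0$ and radius $L_0$, and let
$T_0\equiv\chi_{[-L_0,L_0]}(x)$. Comparison with
$\phi(x-Au_0t,y-y_0)$ on the moving ball where this function is
positive gives $T(t,Au_0t,y_0)\ge\phi(0)>0$ for all $t$ and $A$.

(ii) Lowering $p$ if necessary, we may assume
$r\equiv(p-1)/2\in(1,2]$. Let $\lambda\equiv2\Lambda/(r-1)\ge2\Lambda$
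and $\mu\equiv2(\lambda+\Lambda)$, and take $\delta$ and $N$ from
Lemma \ref{L.3.1}. Let $T_0\le\chi_{[-L,L]}(x)$. The $x$-integral of a
solution of \eqref{1.4} with $f=0$ solves the heat equation in $y$, so
comparison gives
\begin{equation} \label{3.3}
\int_\bbR T(t,x,y)\,dx\le2Le^{\Lambda t}\qquad\text{for all $y$.}
\end{equation}

Fix $\tau\ge2$. Let
$\omega(t)\equiv\min\{t,1\}\,e^{\lambda(\tau-|t-\tau|)}$ for $t\ge0$,
and let $V\equiv\omega T$, extended by zero to $t<0$. Below,
$\|\cdot\|$ is the norm of $L^2(\bbR\times\Omega)$, and $C_L$ denotes
constants independent of $A$ and $\tau$. By \eqref{3.3},
$\|V\|<\infty$, and
\[
G\equiv(\partial_t+Au\partial_x-\Delta)V=\omega'T+\omega f(T)
\quad\text{satisfies}\quad\|G\|\le(\lambda+\Lambda)\|V\|+C_L.
\]
The unitary Fourier transform in $(t,x)$ gives, for a.e.\ $(s,\xi)$,
\[
\big(-\Delta_y+\xi^2+i(s+A\xi u)\big)\hat V=\hat G
\]
on $\bbT^m$, and so $\hat V(s,\xi,\cdot)\in H^2$. Where $|A\xi|\ge N$
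we apply Lemma \ref{L.3.1}. For the remaining $\xi$ we use that, by
\eqref{3.3} and Plancherel's theorem in $t$,
\[
\iint|\hat V(s,\xi,y)|^2\,ds\,dy
\le4L^2\int_0^\infty\omega^2e^{2\Lambda t}\,dt<\infty.
\]
So for all $|A|\ge A_0(\tau)$, the norm of $\hat V$ on the band
$|\xi|<N/|A|$ is at most $1$. For these $A$,
\[
\|V\|\le\mu^{-1}\|G\|+1\le\tfrac12\|V\|+C_L.
\]
Thus $\|V\|\le C_L$, and $\|T(t)\|_2\le C_Le^{-\lambda t}$ for some
$t\in[\tau-1,\tau]$. At this time, H\"older's inequality and
\eqref{3.3} give
\[
\int T^r\le\|T\|_1^{2-r}\|T\|_2^{2(r-1)}\le C_Le^{-3\Lambda(\tau-1)}.
\]
Choose $\tau$ so that the right side is at most the $\eps$ of Lemma
\ref{L.2.4}, which does not depend on $A$. Then $T$ quenches for all
$|A|\ge A_0(\tau)$.

(iii) We may assume $\theta<1$ and, in a moving frame, that $u$ has
mean zero. If a non-zero solution quenched, it would satisfy
$0<T\le\theta$ from some time on. It would then remain a solution
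after $f$ is changed on $(\theta,1)$ to be positive there. This
contradicts Theorem \ref{T.1.1}(iii).
\end{proof}

\end{document}
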